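\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Exact multiplicity of normalized solutions]{A Method to Count Normalized Solutions, with the Exact Multiplicity and the Stability Threshold for Mass Supercritical NLS in a Trap or in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u+Vu=\lambda u+u^p$, either in $\R^N$ with $V=|x|^\kappa$, $\kappa\ge2$, or in a ball with $V=0$. In every dimension, and for every mass supercritical exponent up to and including the Sobolev exponent, we prove that the mass of the solution has exactly one critical point as a function of $\lambda$, and that this point is a non-degenerate maximum. Hence the number of positive solutions of prescribed mass is exactly two below a threshold, one at the threshold, and zero above it. For Sobolev subcritical exponents, whenever the Cauchy problem is locally well posed, the standing waves change stability exactly once. This covers the three-dimensional attractive Gross--Pitaevskii equation in an isotropic harmonic trap. The proof rests on an abstract inequality for third moments, which converts convexity properties of a single solution into the sign of the second derivative of the mass.
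\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Since the work of Grillakis, Shatah and Strauss \cite{GSS}, it has been known that the stability of a standing wave is decided by the slope of the mass along the branch of solutions. The same curve counts the normalized solutions, that is, the solutions of prescribed mass. Hajaiej and Song \cite{HS} turned this into a general scheme: one builds a global branch of ground states and computes the limits of the mass at its two ends. In a confined, mass supercritical problem both limits vanish. The scheme then gives \emph{at least} two solutions below a threshold mass, and Sard's theorem gives stability statements for \emph{almost every} mass. Information at the ends cannot tell how many times the curve turns in between.

The goal of this paper is to show that it turns exactly once in the classical confined models. We consider
\begin{equation}\label{eq}
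-\Delta u+Vu=\lambda u+u^p,\quad u>0\ \text{ in }\Omega,\qquad u\in W,
\end{equation}
where $N\ge1$, $W=\{u\in H^1_0(\Omega):\int_\Omega Vu^2<\infty\}$,
\begin{equation}\label{range}
p>1+\frac4N,\qquad (N-2)p\le N+2,
\end{equation}
and
\begin{equation}\label{models}
\Omega=\R^N,\ V=|x|^\kappa,\ \kappa\ge2,\qquad\text{or}\qquad \Omega=B_1,\ V=0.
\end{equation}
The solution $u_\lambda$ is unique when it exists, and we set $M(\lambda)=\int_\Omega u_\lambda^2$.

For the harmonic trap $\kappa=2$, the standing waves are known to be stable for $\lambda$ near the first eigenvalue and unstable for $\lambda$ near $-\infty$, see \cite{RW,F,FO1,FO2}. Determining the set of stable frequencies is recorded as an open problem by Stanislavova and Stefanov \cite{SS}. When $N=p=3$ the equation describes an attractive Bose--Einstein condensate, and computations show one stable and one unstable branch, which meet at a critical number of particles \cite{Hu}. For the ball, the two ends of the branch were studied in \cite{FM,FHK}. Noris, Tavares and Verzini \cite{NTV} proved that positive solutions exist precisely up to a threshold mass, that there are at least two below it, and that the one of least energy is stable for almost every mass. On numerical grounds they expected a single turning point and stability for every mass below the threshold. See also \cite{SZ1} for the exact count at small mass and \cite{JZ} for the Sobolev critical case. The analogous question for autonomous double-power equations was studied in \cite{LR}, with recent progress in \cite{SZ2,Luo}. We are not aware of an earlier proof that the turning point is unique for the models \eqref{models} in any dimension $N\ge2$.

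Our main results are Theorems \ref{main} and \ref{stab}. Under \eqref{range} and \eqref{models} they say the following.
\begin{itemize}
\item $M$ has exactly one critical point $\lambda^*$, and $M''(\lambda^*)<0$.
\item Problem \eqref{eq} has exactly two solutions $(\lambda,u)$ of each mass in $(0,M(\lambda^*))$, exactly one of mass $M(\lambda^*)$, and none of larger mass.
\item If $p$ is Sobolev subcritical and the Cauchy problem is locally well posed, as it is for $\kappa=2$, then $e^{-i\lambda t}u_\lambda$ is orbitally stable for all $\lambda>\lambda^*$ and unstable for all $\lambda<\lambda^*$.
\end{itemize}

Let us describe the method. Write $h=-\partial_\lambda\log u_\lambda$ and $w=(p-1)u_\lambda^{p-1}$, and let $\av{\cdot}$ be the average with respect to $u_\lambda^2\,dx/M$. Then
\begin{equation}\label{derivs}
M'=-2M\av{h},\qquad M''=2M\big(3\av{h^2}-p\av{wh^3}\big).
\end{equation}
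At a critical point $h$ changes sign, and we need a lower bound for its weighted third moment. The bound has to be sharp, because $M''$ vanishes identically for the mass critical equation without a trap.

The argument has two abstract parts. The abstract framework 1 is an inequality for monotone functions of one variable and involves no differential equation. It yields $p\av{wh^3}>3\av{h^2}$ from three Pohozaev identities and from convexity relations between $h$, $w$ and the generator of dilations. Its basic tool is the comparison of a convex function with a chord, as in Karlin and Novikoff \cite{KN}. The abstract framework 2 derives those relations, for a general radial trap, from three convexity conditions on the profile $u_\lambda$ alone. For the models \eqref{models} we verify these conditions by one-dimensional maximum principles.

\begin{remark}
Uniqueness and non-degeneracy at fixed $\lambda$ are known for the ball and the harmonic trap, see \cite{KL,KT,HO,SW} and the references in \cite{NTV}. We include a short proof because it provides an operator that is needed later. It uses the positivity of a Pohozaev function, as in \cite{KL,KT,SW}, and continuation in $\lambda$, as in \cite{HS}. Our method relies on radial symmetry and on the locality of the Laplacian. It does not cover anisotropic traps, powers $\kappa<2$, or fractional operators.
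\end{remark}

Sections \ref{AF1} and \ref{AF2} contain the two frameworks. Section \ref{app} applies them to \eqref{models}, first to count normalized solutions and then to decide their stability.

\section{\textbf{Abstract Framework 1}}\label{AF1}

In this section $p>1$, $0<R\le\infty$, and $\varrho$ is a positive continuous function on $(0,R)$ with integral one. We write $\av{f}=\int_0^Rf\varrho\,dr$. Let $w,h,g$ be continuous and strictly decreasing on $[0,R)$, with $w>0$ and $\av{|h|^3+|g|(1+h^2)}<\infty$.

If $y$ is continuous and strictly monotone, we say that $f$ is \emph{convex in $y$} when $f\circ y^{-1}$ is convex. Given $0\le r_1<r_2<R$, the \emph{chord} of $f$ is the function $\ell=A+By$ that agrees with $f$ at $r_1$ and $r_2$. If $f$ is convex in $y$, then
\begin{equation}\label{chord}
(f-\ell)q\ge0\quad\text{whenever $q\le0$ on $(r_1,r_2)$ and $q\ge0$ on $(0,r_1)\cup(r_2,R)$.}
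\end{equation}
Recall that $f$ is convex in $1/w$ if and only if $wf$ is convex in $w$, and that the inverse of a strictly decreasing convex function is convex. We assume:

\smallskip
$(H_1)$ $\av{h}=0$ and $\av{wh}=1$. We denote the zero of $h$ by $r_0$.

$(H_2)$ $h$ is convex in $1/w$.

$(H_3)$ $g$ is concave in $h$, and $g(r_0)\le0$.

$(H_4)$ There is a functional $P[f]=\av{Uf}+\tau f(R^-)$ such that
\begin{equation}\label{three}
P[1]=\av{wg},\qquad P[h]=\av{g},\qquad P[h^2]=\av{g(pwh^2-2h)},
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(a)] $\tau=0$ (the last term of $P$ is absent), $U$ is continuous on $[0,R)$, strictly increasing and convex in $w$, and $\av{|U|(1+h^2)}<\infty$;
\item[(b)] $\tau>0$, $U$ is constant, and $h$ is bounded.
\end{itemize}

\begin{theorem}\label{moment}
Under $(H_1)$--$(H_4)$, we have $p\av{wh^3}>3\av{h^2}$.
\end{theorem}

We prepare the proof with three lemmas. Set
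\[
\sigma=\av{h^2}^{1/2},\qquad \alpha=\frac{\sigma}{\sqrt p},\qquad
c_-=\av{w(h^2-\sigma^2)},\qquad c_+=\av{w(ph^2-\sigma^2)},
\]
so that $c_-<c_+$. For $c\in\R$ define
\[
q_c=h^2-ch-\sigma^2,\qquad \Gamma_c=pw(h^2-\alpha^2)-2h-c .
\]
By $(H_1)$ and \eqref{three},
\begin{gather}
\av{q_c}=0,\qquad \av{wq_c}=c_--c,\label{qid}\\
\av{\Gamma_c}=c_+-c,\qquad \av{h\Gamma_c}=p\av{wh^3}-3\sigma^2,\qquad \av{g\Gamma_c}=P[q_c].\label{Gid}
\end{gather}
Since $q_c$ is a convex quadratic in $h$ and $q_c(r_0)<0$, the subset of $(0,R)$ where $q_c<0$ is a nonempty interval.

\begin{lemma}\label{Ppos}
If $c>c_-$, then $P[q_c]>0$.
\end{lemma}

\begin{proof}
Let $\{q_c<0\}=(r_1,r_2)$. If $r_2=R$, then $(w-w(r_1))q_c\ge0$, so $\av{wq_c}\ge0$, contrary to \eqref{qid}. Thus $r_2<R$. In case (b) this gives $P[q_c]=\tau q_c(R^-)>0$. In case (a), the chord $A+Bw$ of $U$ has $B<0$, and \eqref{chord} and \eqref{qid} give $\av{Uq_c}\ge B(c_--c)>0$.
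\end{proof}

\begin{lemma}\label{skew}
If $c_->0$, then $\av{wh^3}\ge\sigma^2+\sigma c_-$.
\end{lemma}

\begin{proof}
The function $f=w(h-\sigma)$ is convex in $w$ by $(H_2)$, and
\[
\av{fq_0}=\av{wh^3}-\sigma^2-\sigma c_- .
\]
Let $\{q_0<0\}=(r_1,r_2)$. If $r_2=R$, then $h>-\sigma$ everywhere and $fq_0=w(h-\sigma)^2(h+\sigma)\ge0$. Suppose that $r_2<R$. Then $r_1>0$, since otherwise $(w-w(r_2))q_0\le0$ and $c_-\le0$. Hence $f(r_1)=0>f(r_2)$, and the chord $A+Bw$ of $f$ has $B>0$. By \eqref{chord} and \eqref{qid}, $\av{fq_0}\ge Bc_->0$.
\end{proof}

\begin{lemma}\label{interval}
If $c=\min\{c_+,2\alpha\}$, then $\{\Gamma_c\le0\}$ is an interval.
\end{lemma}

\begin{proof}
We use $h$ as the variable, so that $w$ is increasing. Put $h_*=-c/2\ge-\alpha$. For $h\ne h_*$,
\[
\Gamma_c=w(h-h_*)K,\qquad K=p(h+h_*)+p\,\frac{h_*^2-\alpha^2}{h-h_*}-\frac2w .
\]

Suppose that $h_*\le\alpha$. Then $K$ is increasing on each side of $h_*$, and $\Gamma_c\le0$ at $h_*$ if this value is attained. So if $\Gamma_c\le0$ at some value of $h$, the same holds at all values between it and $h_*$. The claim follows.

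Suppose that $h_*>\alpha$. Then $c=c_+$, that is, $p\av{w(\alpha^2-h^2)}=2h_*>2\alpha$. Hence $p\alpha w>2$ at some point where $|h|<\alpha$, and therefore wherever $h\ge\alpha$. At the latter points,
\[
\Gamma_c>(h-\alpha)\big(pw(h+\alpha)-2\big)\ge0 .
\]
For $h<\alpha$, we have $\Gamma_c\le0$ if and only if $K\ge0$. There $K$ is concave, because $h<h_*$ and $1/w$ is convex in $h$ by $(H_2)$. The claim follows again.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{moment}]
If $c_-\ge2\alpha$, Lemma \ref{skew} gives
\[
p\av{wh^3}\ge(p+2\sqrt p)\sigma^2>3\sigma^2 .
\]

Assume that $c_-<2\alpha$. Take $c=\min\{c_+,2\alpha\}>c_-$ and $\Gamma=\Gamma_c$. By \eqref{Gid} we must show that $\av{h\Gamma}>0$. By \eqref{Gid} and Lemma \ref{Ppos} we know that $\av{g\Gamma}>0$. There are two possibilities:
\begin{itemize}
\item[(i)] $c=c_+$. Then $\av{\Gamma}=0$, and $\Gamma$ is negative somewhere since $\Gamma\not\equiv0$.
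\item[(ii)] $c=2\alpha<c_+$. Then $\av{\Gamma}>0$ and $\Gamma(r_0)<0$.
\end{itemize}
In both cases the interval of Lemma \ref{interval} has endpoints $r_1<r_2$, and in case (ii) we have $r_1<r_0<r_2$.

If $r_2=R$, then $(h-h(r_1))\Gamma$ is nonnegative and not identically zero. Thus $\av{h\Gamma}>h(r_1)\av{\Gamma}\ge0$.

If $r_2<R$, let $A+Bh$ be the chord of $g$. Then $B>0$. In case (ii), $(H_3)$ gives $A\le g(r_0)\le0$, so $A\av{\Gamma}\le0$ in both cases. Applying \eqref{chord} to $-g$, we obtain
\[
0<\av{g\Gamma}\le A\av{\Gamma}+B\av{h\Gamma}\le B\av{h\Gamma}.\qedhere
\]
\end{proof}

\section{\textbf{Abstract Framework 2}}\label{AF2}

We now consider \eqref{eq} under \eqref{range} and one of the following assumptions, where $r=|x|$:

\smallskip
$(V_a)$ $\Omega=\R^N$, $R=\infty$, and $V=V(r)\in C^2[0,\infty)\cap C^\infty(0,\infty)$. Moreover $V\ge0$, $V\to\infty$, $V'$ has at most polynomial growth, and $V'>0$ and $(2V+rV')'>0$ for $r>0$.

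$(V_b)$ $\Omega=B_1$, $R=1$ and $V=0$.
\smallskip

The embedding $W\subset L^2$ is compact. Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $H=-\Delta+V$. Testing \eqref{eq} with the first eigenfunction shows that $\lambda<\lambda_1$. Every solution is bounded and classical. By the method of moving planes \cite{GNN,LN} it is radial, with $u'<0$ on $(0,R)$. In the ball, $u'(1)<0$. To a solution $u$ we associate
\begin{equation}\label{defs}
\begin{gathered}
m=p-1,\qquad w=mu^m,\qquad \theta=-\frac{ru'}u,\qquad g=\frac2m-\theta,\\
U=2(V-\lambda)+rV',\qquad L=H-\lambda-pu^m .
\end{gathered}
\end{equation}
The conditions on the profile are:

\smallskip
$(C_1)$ $U$ is convex in $w$.

$(C_2)$ $\theta$ is convex in $w$.

$(C_3)$ $1/w$ is convex in $r^2$.

\begin{theorem}\label{frame}
Assume \eqref{range} and either $(V_a)$ or $(V_b)$.

$(i)$ There is $\lambda_0\in[-\infty,\lambda_1)$, with $\lambda_0=-\infty$ when $(N-2)p<N+2$, such that \eqref{eq} has a solution if and only if $\lambda_0<\lambda<\lambda_1$. The solution $u_\lambda$ is unique and is a $C^1$ function of $\lambda$ in $W\cap L^\infty$. Its mass $M$ is twice differentiable and tends to $0$ at both ends of $(\lambda_0,\lambda_1)$.

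$(ii)$ If $M'(\lambda)=0$ and $u_\lambda$ satisfies $(C_1)$--$(C_3)$, then $M''(\lambda)<0$.
\end{theorem}

\subsection{The global branch}

Fix a solution $u$. Under $(V_a)$, for any $\mu>0$ the maximum principle gives $u(s)\le u(r)e^{-\mu(s-r)}$ when $s\ge r$ and $r$ is large. Thus $\theta/r\to\infty$, and $u$ and $u'$ decay faster than any exponential. The same decay holds for the solutions of the linear equations below, so no terms at infinity appear when we integrate by parts. Under $(V_b)$, $\theta\to\infty$ as $r\to1$.

Let
\[
\varrho=\frac{r^{N-1}u^2}{\int_0^Rs^{N-1}u^2\,ds},\qquad \cL f=-\frac{(\varrho f')'}{\varrho},
\]
so that $L(uf)=u(\cL-w)f$ for radial $f$. Define $P$ as in $(H_4)$, with $U$ from \eqref{defs}, with $\tau=0$ under $(V_a)$, and with $\tau=u'(1)^2/\int_0^1s^{N-1}u^2ds$ under $(V_b)$. Since $Lu=-mu^p$ and $L(ru')=2u^p-Uu$,
\begin{equation}\label{geq}
(\cL-w)g=-U .
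\end{equation}
Let $uf$ be a radial $C^2$ function that vanishes on $\partial B_1$ or decays as above. In the ball, $ug$ equals $u'(1)$ at $r=1$. So Green's formula for $ug$ and $uf$ gives
\begin{equation}\label{green}
\av{g(\cL-w)f}=-P[f].
\end{equation}
We also have
\begin{equation}\label{flux}
(r\varrho)'=\varrho(N-2\theta),\qquad (r\varrho w)'=(p+1)\varrho w(g-\delta),\qquad \delta:=\frac2m-\frac N{p+1}\ge0 .
\end{equation}
Taking $f=1$ in \eqref{green} gives the Pohozaev identity
\begin{equation}\label{poh}
P[1]=\av{wg}=\delta\av{w}.
\end{equation}
Let $0=\nu_1<\nu_2\le\cdots$ be the eigenvalues of $\cL f=\nu wf$ with $uf\in W_{rad}$.

\begin{lemma}\label{nondeg}
We have $\theta'>0$ on $(0,R)$ and $\nu_2>1$. In particular, on radial functions $L$ is invertible and has exactly one negative eigenvalue.
\end{lemma}

\begin{proof}
By \eqref{geq} and \eqref{flux},
\[
\varrho\theta'=\int_0^r\varrho(wg-U)=\frac{r\varrho w}{p+1}+\int_0^r\varrho(\delta w-U).
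\]
The function $\delta w-U$ is non-increasing, and its mean is $\tau\ge0$ by \eqref{poh}. So the last integral is nonnegative and $\theta'>0$.

Let $f$ be an eigenfunction for $\nu_2$ with $f(0)>0$. It changes sign exactly once and $\av{wf}=0$. Hence $-\varrho f'=\nu_2\int_0^r\varrho wf>0$. Moreover $\av{wfg}>0$, because $g$ is strictly decreasing. By \eqref{green},
\[
(\nu_2-1)\av{wfg}=-P[f]=\big\langle(\delta w-U)(f-\av f)\big\rangle+\tau\big(\av f-f(R^-)\big).
\]
The first term on the right is the covariance of two non-increasing functions, so both terms are nonnegative. The first is positive under $(V_a)$ and the second under $(V_b)$. Thus $\nu_2>1$.
\end{proof}

If $\av{S^2}<\infty$ and $\av S=0$, there is a unique $F$ with $uF\in W_{rad}$, $\cL F=S$ and $\av{wF}=0$. We write $F=\cL^{-1}S$. It satisfies
\begin{equation}\label{inverse}
-\varrho F'=\int_0^r\varrho S .
\end{equation}
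The operator $Tf=\cL^{-1}(wf)$ has norm $1/\nu_2<1$ on the Hilbert space
\[
\mathcal H=\{f:\av{wf^2}<\infty,\ \av{wf}=0\}.
\]
Define $v=-L^{-1}u$ and $h=v/u$. Then
\begin{equation}\label{heq}
(\cL-w)h=-1,\qquad \av{wh}=1 .
\end{equation}
Consequently $h_0=h-1/\av w$ solves $h_0=Th_0+\chi$, where $\chi=\cL^{-1}(w/\av w-1)$. Therefore
\begin{equation}\label{series}
h=\frac1{\av w}+\sum_{n\ge0}T^n\chi .
\end{equation}

\begin{lemma}\label{hmon}
We have $h'<0$ on $(0,R)$, $h''(0)<0$ and $h(0)>0$.
\end{lemma}

\begin{proof}
By \eqref{inverse}, $\chi'<0$ and $\chi''(0)<0$, and $T$ preserves the non-increasing functions in $\mathcal H$. So $h-\chi$ is non-increasing by \eqref{series}. Finally $h(0)>0$ because $\av{wh}=1$.
\end{proof}

\begin{lemma}\label{branch}
The assertions of Theorem \ref{frame} $(i)$ on existence, uniqueness, $C^1$ dependence and the limits of $M$ hold.
\end{lemma}

\begin{proof}
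\emph{Step 1: continuation to $\lambda_1$.} By Lemma \ref{nondeg}, the implicit function theorem applies to $u=(H-\lambda)^{-1}u_+^p$ in $W_{rad}\cap L^\infty$ at any solution. It gives a locally unique $C^1$ branch of positive solutions, with $\partial_\lambda u=-uh$. Put $I=\int u^{p+1}=\int u(H-\lambda)u$. Along the branch, $\|u\|_\infty=u(0)$ decreases in $\lambda$ by Lemma \ref{hmon}, and
\begin{equation}\label{Ider}
I'=-\frac{p+1}mM,\qquad (\lambda_1-\lambda)M\le I\le u(0)^mM .
\end{equation}
For every $\varepsilon>0$ we also have $M\le\varepsilon\int Vu^2+C_\varepsilon u(0)^2$. So the branch stays bounded in $W\cap L^\infty$ as $\lambda$ increases. It is precompact there, by elliptic estimates, radial monotonicity and the compactness of $W\subset L^2$. A limit at some $\lambda<\lambda_1$ is nonzero by \eqref{Ider}. Hence the branch extends up to $\lambda_1$. There it tends to $0$, since \eqref{eq} has no solution for $\lambda=\lambda_1$.

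\emph{Step 2: uniqueness.} Two distinct solutions $u_1,u_2$ with the same $\lambda$ satisfy $\int u_1u_2(u_1^m-u_2^m)=0$. Thus $u_1-u_2$ is a sign-changing eigenfunction, with eigenvalue $\lambda$, of an operator $H-b$ where $0\le b\le p\max_i\|u_i\|_\infty^m$. This forces $\lambda\ge\lambda_2-\|b\|_\infty$. By Step 1, any two branches therefore coincide near $\lambda_1$, and so everywhere by local uniqueness.

Minimizing $\int u(H-\lambda)u/\|u\|_{p+1}^2$ gives a solution for every $\lambda<\lambda_1$ in the subcritical case. In the critical case it gives a solution for $\lambda$ close to $\lambda_1$, where the infimum is below the Sobolev constant (see \cite{BN}). Hence the existence set is an open interval $(\lambda_0,\lambda_1)$.

\emph{Step 3: $M\to0$ at $\lambda_0$.} In the subcritical case $u_\lambda$ is the minimizer. The test function $\varphi(\sqrt{|\lambda|}\,x)$, with $\varphi\in C_c^\infty(B_1)$, gives $I\le C|\lambda|^{(p+1)/m-N/2}$ for $\lambda\le-1$. By \eqref{Ider} and \eqref{range}, $M\le C|\lambda|^{2/m-N/2}\to0$.

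In the critical case $\delta=0$, so \eqref{poh} shows that $\lambda>0$ for every solution. Thus $\lambda_0$ is finite. By \eqref{Ider} and Gronwall's lemma, $u_\lambda$ is bounded in $W$ as $\lambda\downarrow\lambda_0$. Any weak limit is a nonnegative solution for $\lambda_0$, so it vanishes. Hence $M\to0$.
\end{proof}

\subsection{The second derivative of the mass}

\begin{lemma}\label{second}
We have $|h|\le C(1+r)$, locally uniformly in $\lambda$. The mass is twice differentiable and satisfies \eqref{derivs}. If $M'(\lambda)=0$, then \eqref{three} holds.
\end{lemma}

\begin{proof}
In the ball, $h$ is bounded by Hopf's lemma. Under $(V_a)$, for large $r$ the potential of $L$ is positive and
\[
L(ru)=u\Big(\frac{2\theta-N+1}r-rw\Big)\ge u .
\]
Since $Lv=-u$, the maximum principle gives $|v|\le Cru$ there. These bounds are locally uniform in $\lambda$. In particular $\partial_\lambda u^m=-wh$ is bounded, locally uniformly in $\lambda$.

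Clearly $M'=-2\int uv$. For $\mu$ near $\lambda$, the equations for $v_\mu$ and $v_\lambda$ give
\[
\int u_\mu v_\mu-\int u_\lambda v_\lambda=\int(u_\mu-u_\lambda)(v_\mu+v_\lambda)-\int\big(\mu-\lambda+p(u_\mu^m-u_\lambda^m)\big)v_\mu v_\lambda .
\]
Divide by $\mu-\lambda$ and let $\mu\to\lambda$. The limit is $\int(pwh-3)v^2$, which proves \eqref{derivs}.

The first two identities in \eqref{three} are \eqref{green} with $f=1$ and $f=h$. For the third, put $Q=V-\lambda-pu^m$. Then $\Delta v=Qv+u$ and $2Q+rQ'=U-pwg$. The function
\[
\Pi=r^N\big(v'^2-Qv^2-2uv\big)+(N-2)r^{N-1}vv'
\]
therefore satisfies
\[
\Pi'=r^{N-1}u^2\big[(pwg-U)h^2+(2\theta-N-2)h\big].
\]
It vanishes at $0$. It vanishes at infinity under $(V_a)$, and $\Pi(1)=u'(1)^2h(1)^2$ under $(V_b)$. We integrate and use $\av h=0$.
\end{proof}

It remains to obtain $(H_2)$ and $(H_3)$. The following principle will be used several times.

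\begin{lemma}\label{noreturn}
Let $Z\in C^1(0,R)$ satisfy $Z(0^+)=0$ and $Z'=a\Sigma$, where $a>0$ and $\Sigma\in C^1(0,R)$. Suppose that $\Sigma'<0$ at every point where $Z<0$ and $\Sigma=0$. If $Z(r_1)<0$, then $Z\le Z(r_1)$ on $[r_1,R)$.
\end{lemma}

\begin{proof}
Otherwise $Z$ has a negative interior local minimum. At that point $\Sigma=0$ and $\Sigma'<0$, so it is a strict local maximum, a contradiction.
\end{proof}

We also record a Wronskian identity. Suppose that $(\cL-w)f_i=-w\Xi_i$ for $i=1,2$ and that $f_2'\ne0$. Then $(\varrho f_i')'=-\varrho w(f_i-\Xi_i)$, and differentiation gives
\begin{equation}\label{wronsk}
\begin{gathered}
Z:=\frac{\varrho f_2'^2}{w}\Big(\frac{f_1'}{f_2'}\Big)'=\varrho\big[f_1'(f_2-\Xi_2)-f_2'(f_1-\Xi_1)\big],\\
Z'=\varrho\big(f_2'\Xi_1'-f_1'\Xi_2'\big).
\end{gathered}
\end{equation}
In our applications $f_i'(0)=0$, so that $Z(0^+)=0$.

\begin{lemma}\label{conc}
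Under $(C_1)$, $g$ is concave in $h$, and $g\le0$ at any zero of $h$.
\end{lemma}

\begin{proof}
Put $\omega=g'/h'>0$ and $\Theta=(U/w)'/(1/w)'$. Then $\Theta\ge U$, and $\Theta$ is non-decreasing by $(C_1)$. Apply \eqref{wronsk} to $f_1=g$ and $f_2=h$, with $\Xi_1=U/w$ and $\Xi_2=1/w$. Then $Z$ has the sign of $\omega'$, and
\[
Z'=\varrho\,|h'|\,(1/w)'\,(\omega-\Theta).
\]
Where $Z<0$ we have $(\omega-\Theta)'<0$. By Lemma \ref{noreturn}, if $Z$ were negative somewhere, $\omega$ would decrease near $R$. This would give $\theta\le C(1+|h|)\le C(1+r)$, which is false. Hence $Z\ge0$ and $\omega$ is non-decreasing, that is, $g$ is concave in $h$.

Next, $\omega(0)\ge U(0)$, since otherwise $Z'<0$ near $0$. Evaluating \eqref{geq} and \eqref{heq} at the origin gives
\[
w(0)\big(g(0)-\omega(0)h(0)\big)=U(0)-\omega(0)\le0 .
\]
By concavity, $g\le g(0)+\omega(0)(h-h(0))\le\omega(0)h$ everywhere.
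\end{proof}

\begin{lemma}\label{conv}
Under $(C_2)$ and $(C_3)$, $h$ is convex in $1/w$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closed convex cone of functions in $\mathcal H$ that are non-increasing and convex in $1/w$. By \eqref{series} it suffices to show that $\chi\in\mathcal K$ and $T\mathcal K\subset\mathcal K$. So let $F=\cL^{-1}S$, where $S=w/\av w-1$ or $S=wf$ with $f\in\mathcal K$. In both cases $S$ is convex in $w$ and $F$ is non-increasing.

We claim that $j=-F'/r$ is non-increasing. For $c>0$, \eqref{flux} and \eqref{inverse} give
\[
r\varrho\,(j-c)=\int_0^r\varrho S_c,\qquad S_c=S+c(2\theta-N),\qquad \av{S_c}=0 .
\]
Suppose that $j(r_1)<c<j(r_2)$ for some $r_1<r_2$. Then $S_c$ is negative at a point of $(0,r_1)$, positive at a point of $(r_1,r_2)$, and negative at a point of $(r_2,R)$. This is impossible, because $S_c$ is convex in $w$ by $(C_2)$.

Thus $F$ is a non-increasing convex function of $r^2$. By $(C_3)$, $r^2$ is concave in $1/w$. Hence $F\in\mathcal K$.
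\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{frame}]
Part $(i)$ follows from Lemmas \ref{branch} and \ref{second}. In $(ii)$, the functions $w,g,h$ are strictly decreasing by $u'<0$ and Lemmas \ref{nondeg} and \ref{hmon}. The integrability conditions follow from the bound on $h$. Hypothesis $(H_1)$ is \eqref{heq} together with $M'=0$. Lemmas \ref{conv} and \ref{conc} give $(H_2)$ and $(H_3)$, and Lemma \ref{second} and $(C_1)$ give $(H_4)$. Now Theorem \ref{moment} and \eqref{derivs} yield $M''<0$.
\end{proof}

\section{\textbf{Nonlinear Schr\"odinger Equations in a Trap or in a Ball}}\label{app}

\subsection{The exact number of normalized solutions}

The models \eqref{models} satisfy $(V_a)$ or $(V_b)$, so Theorem \ref{frame} $(i)$ applies to them. The energy is
\[
\mathcal E(u)=\frac12\int_\Omega\big(|\nabla u|^2+V|u|^2\big)-\frac1{p+1}\int_\Omega|u|^{p+1}.
\]

\begin{theorem}\label{main}
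Let $N\ge1$, and assume \eqref{range} and \eqref{models}. There is $\lambda^*\in(\lambda_0,\lambda_1)$ such that
\[
M'>0\ \text{ on }(\lambda_0,\lambda^*),\qquad M'<0\ \text{ on }(\lambda^*,\lambda_1),\qquad M''(\lambda^*)<0 .
\]
Put $\rho^*=M(\lambda^*)$. The number of pairs $(\lambda,u)\in\R\times W$ that solve \eqref{eq} with $\int_\Omega u^2=\rho$ is

$(i)$ exactly two if $0<\rho<\rho^*$;

$(ii)$ exactly one if $\rho=\rho^*$;

$(iii)$ zero if $\rho>\rho^*$.

\noindent In case $(i)$ the two frequencies satisfy $\lambda_-<\lambda^*<\lambda_+$, and $\mathcal E(u_{\lambda_+})<\mathcal E(u_{\lambda_-})$.
\end{theorem}

We shall verify $(C_1)$--$(C_3)$ for every solution. A dot denotes $r\,d/dr$. Set
\[
\beta=\frac\theta{r^2},\qquad k=\frac{\dot\theta}{\theta},\qquad y=\frac{V'}{r\beta^2},\qquad z=-\frac{m\lambda}\beta .
\]
Then $k>0$ by Lemma \ref{nondeg}. In the ball $y=0$, and the value of $\kappa$ in the formulas below is irrelevant. We have $U=(\kappa+2)V-2\lambda$, $V/\beta=\theta y/\kappa$, and
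\begin{equation}\label{dots}
\dot\beta=(k-2)\beta,\qquad \dot w=-m\theta w,\qquad \dot y=(\kappa+2-2k)y,\qquad \dot z=(2-k)z .
\end{equation}
Equation \eqref{eq} and its derivative read
\begin{gather}
r\beta'+N\beta-r^2\beta^2=u^m+\lambda-V,\label{ric}\\
(r^2\varrho\beta')'=r^2\varrho\big(2\beta^2-w\beta-V'/r\big).\label{ric2}
\end{gather}
The function $\beta$ is continuous at $0$, and $r\beta'$ is bounded there by \eqref{ric}. In terms of $k$, these two equations become
\begin{gather}
\frac w\beta=m(k+N-2-\theta)+z+\frac{m\theta y}\kappa,\label{wform}\\
-\dot k=(k-2)(k+N-2)+\theta D,\qquad D:=\frac w\beta+y-2(k-1).\label{kform}
\end{gather}

The first lemma uses a radial form of the Obata-type identity of Gidas and Spruck \cite{GS}.

\begin{lemma}\label{lower}
We have $k\ge2-m\theta/2$. In particular $(C_3)$ holds.
\end{lemma}

\begin{proof}
Let
\[
Z=r\varrho\beta\Big(k-2+\frac{m\theta}2\Big)=r^2\varrho\beta'+\frac m2r^3\varrho\beta^2 .
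\]
By \eqref{ric}, $(r^3\varrho\beta^2)'=r^2\varrho\big[(2-N)\beta^2+2\beta(u^m+\lambda-V)\big]$. Together with \eqref{ric2} this gives $Z'=r^2\varrho\beta\,\Sigma$, where
\[
\Sigma=\Big(2-\frac{m(N-2)}2\Big)\beta+m(\lambda-V)-\frac{V'}{r\beta}.
\]
The first coefficient is nonnegative by \eqref{range}, and $V'/r$ is non-decreasing because $\kappa\ge2$. Where $Z<0$ we have $\beta'<0$, and so $\Sigma'<0$. The only exception is the Sobolev critical problem in the ball, where $\Sigma=m\lambda>0$ has no zeros. Since $k>0$ and $\theta\to\infty$, $Z$ is positive near $R$. Lemma \ref{noreturn} now gives $Z\ge0$.

Finally, $(1/w)'/r=m\beta/w$ is increasing, by \eqref{dots} and $k-2+m\theta>0$. This is $(C_3)$.
\end{proof}

\begin{lemma}\label{upper}
If $V=|x|^\kappa$, then $k\le1+\kappa/2$. Condition $(C_1)$ holds for both models.
\end{lemma}

\begin{proof}
In the ball $U$ is constant. Let $V=|x|^\kappa$, put $s=\kappa/2-1\ge0$, and set
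\[
Z=r^{1+s}\varrho\beta(s+2-k)=r^2\varrho\big(\beta\,(r^s)'-r^s\beta'\big).
\]
By \eqref{ric2}, $Z'=r^{2+s}\varrho\beta^2\Sigma$, where
\[
\Sigma=\frac{s(N+s)}\theta+\frac w\beta+y-\kappa .
\]
Where $Z<0$ we have $k>1+\kappa/2\ge2$, so $\Sigma'<0$ by \eqref{dots}. Moreover $Z\to0$ at infinity, by \eqref{ric} and the decay of $u$ and $u'$. Lemma \ref{noreturn} gives $Z\ge0$.

In particular $k\le\kappa$, so $r^{\kappa-2}/\beta$ is non-decreasing. Hence
\[
-\frac{U'}{w'}=\frac{\kappa(\kappa+2)\,r^{\kappa-2}}{m\beta w}
\]
is increasing, which is $(C_1)$.
\end{proof}

\begin{lemma}\label{thetaconv}
Condition $(C_2)$ holds.
\end{lemma}

\begin{proof}
Since $-\theta'/w'=k/(mw)$, we must prove that $E:=\dot k+m\theta k\ge0$. From $w'=-mr\beta w$ and \eqref{ric},
\[
(\cL-w)w=-w\,\Xi,\qquad \Xi=m(V-\lambda)+mpr^2\beta^2 .
\]
Apply \eqref{wronsk} to $f_1=g$ and $f_2=w$. Using $\theta'=kr\beta$ and $(r^2\beta^2)'=2r\beta^2(k-1)$, we get
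\[
Z=mr\varrho\beta^2E,\qquad Z'=mr^2\varrho\beta^3\Sigma,
\]
where
\begin{equation}\label{Sigma}
\begin{split}
\Sigma&=2pk(k-1)-(\kappa+2-k)y-\frac{mU}\beta\\
&=2pk(k-1)-(\kappa+2-k)y-\frac{\kappa+2}\kappa m\theta y-2z .
\end{split}
\end{equation}
If $Z$ were negative near $R$, then $\theta'/|w'|$ would be bounded there, and so would $\theta$, which is false. By Lemma \ref{noreturn}, it therefore suffices to show that $\dot\Sigma<0$ at any point where
\begin{equation}\label{bad}
\Sigma=0,\qquad \dot k<-m\theta k<0 .
\end{equation}

\emph{Case 1: $k\le1$.} We show that \eqref{bad} cannot hold. Put $t=m\theta-2$. By Lemma \ref{lower}, $t\ge2-2k\ge0$. Inserting \eqref{wform} into \eqref{kform} gives
\[
E=(t+2k)\theta-(N-2)(t+k)+k(2-k)-\theta\Big(z+y+\frac{m\theta y}\kappa\Big).
\]
The last bracket is nonpositive, by \eqref{Sigma} with $\Sigma=0$ and $k\le1$. Also $N-2\le4/m=4\theta/(t+2)$. Hence
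\[
E\ge\frac{\theta\,t\,(t+2k-2)}{t+2}+k(2-k)>0,
\]
contrary to \eqref{bad}.

\emph{Case 2: $1<k\le2$.} Here $\dot\beta\le0$ and $\dot k<0$. Consider
\[
\beta\Sigma=2p\beta k(k-1)-(\kappa+2-k)\frac{V'}{r\beta}-mU .
\]
The first term has negative derivative, and the two subtracted terms have nonnegative derivatives. Since $\Sigma=0$, we get $\dot\Sigma<0$.

\emph{Case 3: $k>2$.} Put
\[
Y=(\kappa+2-2k)y+\frac{\kappa+2}\kappa m\theta y .
\]
In the ball $Y=0$. In the trap, Lemma \ref{upper} gives $Y\ge0$ and $\kappa+2-k\ge k>2$. The equation $\Sigma=0$ reads
\begin{equation}\label{zero}
2pk(k-1)=ky+Y+2z .
\end{equation}
Differentiating \eqref{Sigma} with the help of \eqref{dots}, we find
\begin{equation}\label{Sdot}
\begin{split}
\dot\Sigma&=\big(2p(2k-1)+y\big)\dot k-(\kappa+2-k)Y+2(k-2)z\\
&\le2p(2k-1)\dot k-2Y+2(k-2)z .
\end{split}
\end{equation}

If $D\ge0$, then $-\dot k\ge(k-2)(k-1)$ by \eqref{kform}, and $z\le pk(k-1)$ by \eqref{zero}. So \eqref{Sdot} gives $\dot\Sigma\le-2p(k-1)^2(k-2)<0$.

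If $D<0$, we use $w/\beta\ge z-m\theta$, which follows from \eqref{wform}. It gives $y<2(k-1)-z+m\theta$. By \eqref{zero} and $p>1$, we obtain $Y>(k-2)z-m\theta k$. Then \eqref{bad} and \eqref{Sdot} give $\dot\Sigma<-6m\theta k+2m\theta k<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{lower}--\ref{thetaconv} and Theorem \ref{frame} $(ii)$, $M''<0$ at every critical point of $M$. There is at least one critical point, since $M$ is positive and vanishes at both ends. There cannot be two, since $M$ would have a local minimum between them. This proves the assertions on $M$. Statements $(i)$--$(iii)$ follow because every solution of \eqref{eq} lies on the branch.

Finally, $\frac d{d\lambda}\mathcal E(u_\lambda)=\frac\lambda2M'(\lambda)$. Integrating by parts,
\[
\mathcal E(u_{\lambda_-})-\mathcal E(u_{\lambda_+})=\frac12\int_{\lambda_-}^{\lambda_+}\big(M(\lambda)-\rho\big)\,d\lambda>0 .\qedhere
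\]
\end{proof}

\subsection{The orbital stability/instability}

Let $(N-2)p<N+2$. The function $e^{-i\lambda t}u_\lambda$ solves
\begin{equation}\label{nls}
i\partial_t\psi+\Delta\psi-V\psi+|\psi|^{p-1}\psi=0
\end{equation}
in the complexification $W_{\mathbb C}$ of $W$. It is \emph{orbitally stable} if, for each $\varepsilon>0$, every solution that starts close enough to $u_\lambda$ in $W_{\mathbb C}$ exists for all $t\ge0$ and stays within distance $\varepsilon$ of $\{e^{i\gamma}u_\lambda:\gamma\in\R\}$. Otherwise it is \emph{unstable}. The perturbations need not be radial. As in \cite{NTV,HS}, we assume:

\smallskip
$(LWP)$ Equation \eqref{nls} is locally well posed in $W_{\mathbb C}$, with an existence time that depends only on the norm of the datum, and with conservation of mass and energy.
\smallskip

\noindent For the harmonic trap this holds for all Sobolev subcritical $p$, see \cite[Section 9.2]{Caz}.

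\begin{theorem}\label{stab}
Assume \eqref{range}, \eqref{models}, $(N-2)p<N+2$ and $(LWP)$. Then $e^{-i\lambda t}u_\lambda$ is orbitally stable for every $\lambda\in(\lambda^*,\lambda_1)$ and unstable for every $\lambda<\lambda^*$. Thus each mass $\rho\in(0,\rho^*)$ carries exactly one stable and exactly one unstable positive standing wave.
\end{theorem}

We use the criterion of \cite{GSS} in the following form.

\begin{proposition}\label{gss}
Assume $(LWP)$, and let $\lambda\mapsto u_\lambda\in W$ be a $C^1$ curve of solutions of \eqref{eq}. Suppose that $L$ is invertible and has exactly one negative eigenvalue, and that $H-\lambda-u_\lambda^{p-1}$ is nonnegative with $0$ as a simple isolated eigenvalue. Then $e^{-i\lambda t}u_\lambda$ is orbitally stable if $M'(\lambda)<0$ and unstable if $M'(\lambda)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{stab}]
Both operators have compact resolvent. The condition on $H-\lambda-u^{p-1}$ holds because $u>0$ lies in its kernel. By Lemma \ref{nondeg}, it remains to see that $L$ is positive on the orthogonal complement of the radial functions.

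On spherical harmonics of degree at least one (odd functions if $N=1$), $L$ is bounded below by the radial operator $L_1=L+(N-1)/r^2$, acting on functions that vanish at $0$. Let $e$ be the first eigenvalue of $L_1$ and $\varphi>0$ an eigenfunction. Since $L_1(-u')=V'u$, Green's formula gives
\[
e\int_0^R\varphi\,|u'|\,r^{N-1}dr=
\begin{cases}
\int_0^\infty V'u\varphi\,r^{N-1}dr&\text{in the trap},\\
u'(1)\varphi'(1)&\text{in the ball}.
\end{cases}
\]
Both expressions are positive, so $e>0$. The result follows from Proposition \ref{gss} and Theorem \ref{main}.
\end{proof}

\begin{remark}
Theorem \ref{stab} leaves out the single frequency $\lambda^*$. The inequality $M''(\lambda^*)\ne0$ is the non-degeneracy condition in the instability theorems of \cite{CP,Oh} for a vanishing slope. Those theorems require further regularity assumptions, which we do not examine here.
\end{remark}

\end{document}
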